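\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf Lattice-based designs attaining asymptotically optimal separation distance on all projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When only some inputs of a computer model matter, a design should be well separated in every coordinate projection.
Certain lattices are known to give the optimal order of separation distance on all projections.
We show that the optimal constant can be attained as well.
For every dimension $p$ and every large $n$, we construct an $n$-point Latin hypercube design each of whose $2^p-1$ projections has separation distance $1-O(n^{-\kappa})$ times the largest possible value, with $\kappa=\kappa(p)>0$, and has fill distance of optimal order.
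A variant is asymptotically minimax on all projections.
The designs are assembled from translates of one explicit Korobov lattice.
We also prove that every lattice, in every dimension, has rotations that give quasi-optimal separation and fill distances on all projections.
\end{abstract}

{\it Keywords:} Badly approximable matrix, Computer experiment, Geometry of numbers, Hermite--Pad\'e approximation, Latin hypercube, Maximin distance design, Minimax distance design.

\section{Introduction}
\label{sec:intro}

Designs for computer experiments are commonly judged by how far apart their points lie and how small a hole they leave \citep{Johnson}.
If the response depends mainly on the factors in a nonempty set $\gamma\subset\{1,\ldots,p\}$, these distances should be measured after projection.
Throughout, $r=\text{card}(\gamma)$ and $x_\gamma=(x_k)_{k\in\gamma}$.
The projected separation and fill distances of a design $D\subset[0,1]^p$ are
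\[
\rho_\gamma(D)=\min_{x,x'\in D,\ x\neq x'}\|x_\gamma-x'_\gamma\|,
\qquad
\eta_\gamma(D)=\max_{y\in[0,1]^r}\min_{x\in D}\|x_\gamma-y\|,
\]
where $\|\cdot\|$ is the Euclidean norm.
An experimenter who knew $\gamma$ could use a maximin or a minimax design in $[0,1]^r$.
Let $\rho_r^*(n)$ be the largest separation distance and $\eta_r^*(n)$ the smallest fill distance of $n$ points in $[0,1]^r$.
Both have exact order $n^{-1/r}$, and a distance of this order is called quasi-optimal.

Since $\gamma$ is rarely known, one design has to serve all $\gamma$.
Maximin Latin hypercube designs \citep{Morris}, maximum projection designs \citep{Joseph}, minimax projection designs \citep{Mak} and optimized lattice-based Latin hypercube designs \citep{HGL} seek a compromise by numerical search.
The closest theoretical work is that of \citet{He21}, whose preprint version we follow.
For $p$ a power of two, He rotates $\Z^p$ and several other lattices so that every $\rho_\gamma$ and every univariate $\eta_\gamma$ is quasi-optimal.
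He treats other $p$ by dropping columns, and leaves rotations of lattices in those dimensions as future work.
The proof bounds $\prod_k|w_k|$ from below for nonzero lattice vectors $w$.
Lattices with this property are called admissible.
They exist in all dimensions \citep{Skriganov} and include rotations of $\Z^p$ \citep{Bayer}.
More recently, \citet{Dick} and \citet{Sakai} obtained admissible and rank-1 lattice designs with quasi-optimal unprojected separation and fill distances.

These results concern the order in $n$.
Sharp results for Latin hypercube designs are available in other settings, such as $p=2$ with the $\ell_1$ and $\ell_\infty$ distances \citep{vanDam}, or unprojected distance with $p$ comparable to $n$ \citep{Wang}.
To our knowledge, it has not been determined for any $p\geq3$ how much separation must be given up in order to serve all projections at once.

In this paper we show that asymptotically nothing need be given up.
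For every $p$ we construct Latin hypercube designs $D_n$ with $n$ points such that
\[
\rho_\gamma(D_n)/\rho_r^*(n)\to1\quad\text{for every nonempty }\gamma\subset\{1,\ldots,p\},
\]
and such that every $\eta_\gamma(D_n)$ is quasi-optimal.
The limit cannot be improved, because the ratio never exceeds one.
A second family satisfies $\eta_\gamma(D_n)/\eta_r^*(n)\to1$ for every $\gamma$.
The main step is to show that translates of a suitable lattice can be positioned so that each projection displays a periodic pattern of our choice, independently of all other projections.
We also answer He's question on rotations, in the sense of existence, for every lattice in every dimension.

\section{Theoretical results}
\label{sec:theory}

In this section we state the two optimality theorems, give the tools behind them, and then turn to rotations.
Fix $p\geq2$.
Let $\ell$ be the smallest common multiple of $1,\ldots,p$ that is at least $p^44^p$, and let $\kappa=1/\{p(\ell+1)\}$.
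The constants $C$, $n_0$ and $t_0$, and those implied by $O$ and $\asymp$, depend only on $p$; the value of $C$ may change from line to line.
An $n$-point design is a Latin hypercube design if each coordinate takes $n$ equally spaced values.

\begin{theorem}\label{thm:maximin}
For every $n\geq n_0$ there is an $n$-point Latin hypercube design $D\subset[0,1]^p$ such that, for every nonempty $\gamma\subset\{1,\ldots,p\}$,
\[
\rho_\gamma(D)\geq(1-Cn^{-\kappa})\,\rho_r^*(n),
\qquad
\eta_\gamma(D)\leq(2+2r^{1/2}+Cn^{-\kappa})\,\rho_\gamma(D).
\]
\end{theorem}

\begin{theorem}\label{thm:minimax}
For every $n\geq n_0$ there is an $n$-point design $D\subset[0,1]^p$ such that, for every nonempty $\gamma\subset\{1,\ldots,p\}$,
\[
\eta_\gamma(D)\leq(1+Cn^{-\kappa})\,\eta_r^*(n).
\]
\end{theorem}

All proofs are in the appendix.
Both theorems start from one lattice, which we now define.
Let $\Gamma$ be the collection of sets $\gamma$ with $r\geq2$.
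For $\gamma\in\Gamma$ and $k\in\gamma$, write $d=\ell/r$ and define rational numbers $b_{\gamma,k}(j,i)$ by the partial fraction expansion
\begin{equation}\label{eqn:f}
f_{\gamma,k}(x)=\frac{d!\prod_{j\in\gamma\setminus\{k\}}(k-j)^d}{(x-k)\prod_{j\in\gamma}(x-j)^d}
=\sum_{j\in\gamma}\sum_{i=0}^d\frac{i!\,b_{\gamma,k}(j,i)}{(x-j)^{i+1}}.
\end{equation}
The numerator is chosen so that $b_{\gamma,k}(k,d)=1$, while $b_{\gamma,k}(j,d)=0$ for $j\neq k$.
These numbers are the coefficients of Hermite's classical approximants to the exponential functions; see \citet{Mahler}.
Let $q$ be the least common multiple of $(\ell-1)!$ and the denominators of all the $b_{\gamma,k}(j,i)$.
Then $h_{\gamma,k}(j,i)=q^{d-i}b_{\gamma,k}(j,i)$ is an integer.

For a positive integer $t\equiv1\pmod q$, put
\begin{equation}\label{eqn:lattice}
N=t^\ell,\qquad
z_j\equiv\sum_{e=0}^{\ell-1}\frac{(jt/q)^e}{e!}\pmod N,\qquad
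\Lambda=\Z\,\frac{(z_1,\ldots,z_p)^T}{N}+\Z^p,
\end{equation}
where division means inversion modulo $N$.
Since $z_j\equiv1\pmod t$, each $z_j$ is coprime to $N$.
Moreover $z_j\equiv z_1^j\pmod N$, so $\Lambda$ is a Korobov lattice.
Let $\Lambda_\gamma$ be its projection onto $\gamma$, and let $H_\gamma$ be the $r\times r$ integer matrix whose $(k,j)$th entry, for $k,j\in\gamma$, is $\sum_{i=0}^dh_{\gamma,k}(j,i)t^i$.
Proposition~\ref{prp:base} says that all projections of $\Lambda$ are nearly cubic grids.

\begin{proposition}\label{prp:base}
If $t\geq t_0$, then for every $\gamma\in\Gamma$,
\[
H_\gamma\Lambda_\gamma=\Z^r,\qquad H_\gamma=N^{1/r}\{I_r+O(1/t)\}.
\]
\end{proposition}

For illustration, take $p=2$, where the smaller value $\ell=2$ is enough.
Then $q=1$,
\[
f_{\{1,2\},1}=\frac1{(x-1)^2}+\frac1{x-1}-\frac1{x-2},\qquad
f_{\{1,2\},2}=\frac1{x-1}+\frac1{(x-2)^2}-\frac1{x-2},
\]
and
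\[
N=t^2,\qquad z=\begin{pmatrix}1+t\\1+2t\end{pmatrix},\qquad
H_{\{1,2\}}=\begin{pmatrix}t+1&-1\\1&t-1\end{pmatrix}.
\]
Direct calculation gives $H_{\{1,2\}}z=(N,2N)^T$ and $\det(H_{\{1,2\}})=N$.

Translating $\Lambda$ translates each of the grids $\Lambda_\gamma$.
Although a translation has only $p$ coordinates, it can place all of these grids in prescribed positions, up to a small error.
This rests on the following lemma, which we prove by the Wronskian method of \citet{Voloch} and \citet{BM}.

\begin{lemma}\label{lem:indep}
The functions $f_{\gamma,k}$, $\gamma\in\Gamma$, $k\in\gamma$, are linearly independent over $\R$.
\end{lemma}

Suppose that for each $\gamma\in\Gamma$ we are given a pattern $E_\gamma=(y_{\gamma,1},\ldots,y_{\gamma,m})$ of $m$ points in $[0,1]^r$.
No relation between the patterns is assumed.
For each $v=1,\ldots,m$, consider the linear system
\begin{equation}\label{eqn:system}
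\sum_{j\in\gamma}\sum_{i=0}^{\ell/r}h_{\gamma,k}(j,i)\,\xi_{v,j,i}=(y_{\gamma,v})_k\qquad(\gamma\in\Gamma,\ k\in\gamma)
\end{equation}
in the unknowns $\xi_{v,j,i}$, $1\leq j\leq p$, $0\leq i\leq\ell/2$.
From its solution of least norm, define $\delta_v\in\R^p$ and a translate $B_v$ by
\begin{equation}\label{eqn:shift}
\delta_{v,j}=\sum_{i=0}^{\ell/2}\frac{\lfloor t\xi_{v,j,i}\rfloor}{t^{i+1}}+\frac{v-1}{mN},
\qquad
B_v=(\Lambda+\delta_v)\cap[0,1)^p.
\end{equation}

\begin{proposition}\label{prp:shift}
The system (\ref{eqn:system}) is solvable.
For all $\gamma\in\Gamma$ and $v\leq m$, the vector $H_\gamma(\delta_v)_\gamma$ lies within distance $C/t$ of $y_{\gamma,v}+\Z^r$.
The constant does not depend on $m$ or on the patterns.
\end{proposition}

To express the consequence for distances, define the periodic separation and fill distances of a pattern $E=(y_1,\ldots,y_m)$ by
\[
\bar\rho(E)=\min_{a\in\Z^r,\ (v,a)\neq(v',0)}\|y_v-y_{v'}+a\|,
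\qquad
\bar\eta(E)=\max_{y\in\R^r}\ \min_{v,\ a\in\Z^r}\|y-y_v-a\|.
\]

\begin{corollary}\label{crl:transfer}
Let $t\geq t_0$ and $B=B_1\cup\cdots\cup B_m$.
\begin{enumerate}
\item[(i)] Each coordinate of $B_v$ takes once each value $a/(mN)$ with $0\leq a<mN$ and $a\equiv v-1\pmod m$. Thus $B$ is a Latin hypercube design with $mN$ points.
\item[(ii)] For $\gamma\in\Gamma$, we have $\rho_\gamma(B)\geq N^{-1/r}\{\bar\rho(E_\gamma)-C/t\}$.
\item[(iii)] For $\gamma\in\Gamma$ and $1\leq m'\leq m$, every point of $\R^r$ is at distance less than
$N^{-1/r}\{\bar\eta(y_{\gamma,1},\ldots,y_{\gamma,m'})+C/t\}$
from $(B_1\cup\cdots\cup B_{m'})_\gamma+\Z^r$.
\end{enumerate}
\end{corollary}

Theorems~\ref{thm:maximin} and~\ref{thm:minimax} are obtained by using optimal patterns with $m\asymp t$.
Unions of shifted Korobov lattices have also been used by \citet{Du}, with random shifts and for the purpose of low discrepancy.

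We now turn to designs cut from a single rotated lattice.
For a nonsingular $p\times p$ matrix $G$, let $L(G)=\{a^TG:a\in\Z^p\}$.
Following \citet{He17}, for $R\in SO(p)$ and $\delta\in\R^p$ let
\[
D(G,R,n,\delta)=\{n|\det(G)|\}^{-1/p}\{L(GR)+\delta^T\}\cap[0,1]^p,
\]
where $\delta$ is normally chosen to give exactly $n$ points.
The rotation $R$ is called magic for $G$ if these designs have quasi-optimal univariate separation and fill distances.
Theorem~\ref{thm:magic} removes all restrictions on the dimension and on the lattice from the results of \citet{He21}, and it covers fill distance on all projections.

\begin{theorem}\label{thm:magic}
Let $G$ be any nonsingular real $p\times p$ matrix.
Consider the rotations $R$ for which there is a $c>0$ such that, for all large $n$, all $\delta$ and all nonempty $\gamma$,
\[
\rho_\gamma\{D(G,R,n,\delta)\}\geq cn^{-1/r},\qquad
\eta_\gamma\{D(G,R,n,\delta)\}\leq c^{-1}n^{-1/r}.
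\]
These rotations form a set of full Hausdorff dimension $p(p-1)/2$ in every nonempty open subset of $SO(p)$.
\end{theorem}

In particular, the densest lattice packing and the thinnest lattice covering have magic rotations in every dimension.
The proof replaces admissibility by the weaker requirement that finitely many matrices be badly approximable, and then applies theorems of \citet{BFKRW} and \citet{BFS}.
A related link between bad approximation and space-filling, for Kronecker sequences, appears in \citet{Dick}.

\section{Shifted lattice-based maximin projection designs}
\label{sec:alg}

In this section we give the algorithm behind Theorem~\ref{thm:maximin} and compare its guarantee with earlier ones.
Given $p$ and $n\geq n_0$, the design is generated in four steps.

\begin{enumerate}
\item Let $t$ be the largest integer with $t\equiv1\pmod q$ and $t^{\ell+1}\leq n$. Form $N$ and $\Lambda$ by (\ref{eqn:lattice}), and put $m=\lceil n/N\rceil$.
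\item For $r=2,\ldots,p$, among the $m$-point patterns in $[0,1]^r$ that maximize $\bar\rho$, take one with the fewest closest pairs. Label it so that its last point belongs to a closest pair. Use it as $E_\gamma$ for every $\gamma$ of cardinality $r$.
\item Compute $B_1,\ldots,B_m$ from (\ref{eqn:system}) and (\ref{eqn:shift}). Let $B'$ consist of $B_1,\ldots,B_{m-1}$ and any $n-(m-1)N$ points of $B_m$.
\item In each coordinate of $B'$, replace the $i$th smallest value by $(i-1)/(n-1)$.
\end{enumerate}

Only Step~2 involves optimization.
It consists of $p-1$ unrelated packing problems, each with about $n^{1/(\ell+1)}$ points.
By Corollary~\ref{crl:transfer}, a pattern that is merely good also passes its separation distance on to the corresponding projections of $B'$.

For these designs $n^{1/r}\rho_\gamma(D)$ converges to $2(\Delta_r/V_r)^{1/r}$, the limit of $n^{1/r}\rho_r^*(n)$.
Here $\Delta_r$ is the largest density of a sphere packing in $\R^r$, lattice or not, and $V_r$ is the volume of the unit ball.
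The limit is $1$ for $r=1$ and $(4/3)^{1/4}$ for $r=2$, whatever the value of $p$.
By contrast, a bound $\prod_k|w_k|\geq\mu/n$ for an admissible lattice of determinant $1/n$ gives the guarantee $n^{1/r}\rho_\gamma(D)\geq r^{1/2}\mu^{1/r}$.
Minkowski's first theorem, applied to a cross-polytope, forces $\mu\leq p!/p^p$.
For fixed $r$, that guarantee therefore decays exponentially in $p$.

Our results are asymptotic.
The exponent $\kappa$ is exponentially small in $p$, and the threshold $n_0$ from our proof is far beyond practical sample sizes.
We make no claim that the algorithm outperforms existing designs for moderate $n$.
Theorems~\ref{thm:maximin} and~\ref{thm:minimax} are attained by different designs, and Theorem~\ref{thm:magic} does not give the rotations in closed form.
It remains open how fast $n$ must grow with $p$ for near-optimality on all projections to be possible.

\appendix

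\section{Proofs}
\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prp:base}]
The terms with $i=d$ contribute $t^dI_r=N^{1/r}I_r$ to $H_\gamma$, and the other terms are $O(t^{d-1})$.
This proves the second statement.

Expand (\ref{eqn:f}) at infinity, using $(x-j)^{-i-1}=\sum_{e\geq i}\binom ei j^{e-i}x^{-e-1}$.
Since $f_{\gamma,k}(x)=O(x^{-\ell-1})$,
\[
\sum_{j\in\gamma}\sum_{i=0}^{\min(d,e)}b_{\gamma,k}(j,i)\frac{j^{e-i}}{(e-i)!}=0\qquad(e=0,\ldots,\ell-1).
\]
The left side is the coefficient of $u^e$ in the polynomial
\[
P(u)=\sum_{j\in\gamma}\Bigl\{\sum_{i=0}^db_{\gamma,k}(j,i)u^i\Bigr\}\Bigl\{\sum_{e'=0}^{\ell-1}\frac{(ju)^{e'}}{e'!}\Bigr\}.
\]
Thus $P$ is divisible by $u^\ell$, and its coefficients lie in $\Z[1/q]$.
As $q$ is invertible modulo $N=t^\ell$, the $k$th entry of $H_\gamma z_\gamma$ is congruent to $q^dP(t/q)\equiv0$ modulo $N$.
Hence $H_\gamma\Lambda_\gamma\subset\Z^r$.

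The lattice $\Lambda_\gamma$ has determinant $1/N$, because the $z_j$ are coprime to $N$.
For large $t$, the index of $H_\gamma\Lambda_\gamma$ in $\Z^r$ is therefore $|\det(H_\gamma)|/N=1+O(1/t)$.
Being an integer, it equals one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Suppose otherwise, and let $f_0,\ldots,f_M$ be a minimal dependent subfamily.
Then $1\leq M<p2^{p-1}$.
Up to a constant factor, $f_i=\prod_{j=1}^p(x-j)^{-a_{ij}}$ with $a_{ij}\geq0$ and $\sum_ja_{ij}=\ell+1$.
Put $A=\sum_j\max_ia_{ij}$.

Functions with the same $\gamma$ are independent, since among them only $f_{\gamma,k}$ has a pole of order $d+1$ at $k$.
The subfamily thus involves two sets $\gamma$ and $\gamma'$ with $\gamma'\not\subset\gamma$.
The indices in $\gamma$ contribute at least $\ell+1$ to $A$, and an index in $\gamma'\setminus\gamma$ contributes at least $\ell/p$.
Therefore
\begin{equation}\label{eqn:A}
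A\geq\ell+1+\ell/p.
\end{equation}

Let $W_i$ be the Wronskian of the $M$ functions other than $f_i$.
By minimality these $M$ functions are independent, so $W_i\neq0$.
Also by minimality, every coefficient in the linear relation is nonzero, so all the $W_i$ are constant multiples of $W_0$.
The $e$th derivative of $f_i$ has a pole of order at most $a_{ij}+e$ at $j$.
Omitting the function with the largest $a_{ij}$, we see that the pole of $W_0$ at $j$ has order at most
\[
\sum_{i=0}^Ma_{ij}-\max_ia_{ij}+\binom M2 .
\]
There are no finite poles outside $\{1,\ldots,p\}$.
At infinity, the $e$th derivative of $f_i$ is $O(x^{-\ell-1-e})$, so $W_0$ vanishes to order at least $M(\ell+1)+\binom M2$.
A nonzero rational function has at least as many finite poles, counted with multiplicity, as its order of vanishing at infinity.
Hence
\[
M(\ell+1)+\binom M2\leq(M+1)(\ell+1)-A+p\binom M2 .
\]
With (\ref{eqn:A}) this gives $\ell/p\leq(p-1)\binom M2<p^34^p$, contrary to the choice of $\ell$.
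\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:shift}]
Suppose that a combination of the rows of (\ref{eqn:system}), with coefficients $\lambda_{\gamma,k}$, vanishes.
Since $h_{\gamma,k}(j,i)=q^{\ell/r}q^{-i}b_{\gamma,k}(j,i)$, equation (\ref{eqn:f}) gives $\sum_{\gamma,k}\lambda_{\gamma,k}q^{\ell/r}f_{\gamma,k}=0$.
By Lemma~\ref{lem:indep}, all the $\lambda_{\gamma,k}$ are zero.
The coefficient matrix thus has full row rank.
It depends only on $p$, and the right sides lie in $[0,1]$, so the solution of least norm satisfies $|\xi_{v,j,i}|\leq C$.

Fix $0\leq i\leq\ell/2$ and multiply $\delta_{v,j}$ in (\ref{eqn:shift}) by $t^i$.
The summands with index below $i$ become integers.
The summand with index $i$ becomes $\xi_{v,j,i}+O(1/t)$, and those with larger index become $O(1/t)$.
The final term becomes at most $t^{-\ell/2}\leq1/t$.
Therefore
\[
t^i\delta_{v,j}\in\Z+\xi_{v,j,i}+O(1/t).
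\]
The $k$th entry of $H_\gamma(\delta_v)_\gamma$ is $\sum_{j,i}h_{\gamma,k}(j,i)t^i\delta_{v,j}$, and the $h_{\gamma,k}(j,i)$ are integers depending only on $p$.
By (\ref{eqn:system}), this entry lies in $\Z+(y_{\gamma,v})_k+O(1/t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:transfer}]
The sum in (\ref{eqn:shift}) is a multiple of $1/N$, because $\ell/2+1\leq\ell$.
Since each $z_j$ is coprime to $N$, part (i) follows.

We have $(B_v)_\gamma+\Z^r=\Lambda_\gamma+(\delta_v)_\gamma$.
Propositions~\ref{prp:base} and~\ref{prp:shift} then give
\begin{equation}\label{eqn:image}
H_\gamma\{(B_v)_\gamma+\Z^r\}=\Z^r+y_{\gamma,v}+\varepsilon_{\gamma,v},\qquad\|\varepsilon_{\gamma,v}\|\leq C/t.
\end{equation}
Let $x\in B_v$ and $x'\in B_{v'}$ be distinct, and put $w=x_\gamma-x'_\gamma$, which is nonzero by (i).
If $v=v'$, then $H_\gamma w$ is a nonzero integer vector, so $\|H_\gamma w\|\geq1\geq\bar\rho(E_\gamma)$.
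If $v\neq v'$, then (\ref{eqn:image}) gives $\|H_\gamma w\|\geq\bar\rho(E_\gamma)-C/t$.
By Proposition~\ref{prp:base}, $\|w\|=N^{-1/r}\{1+O(1/t)\}\|H_\gamma w\|$.
Since $\bar\rho\leq1$, part (ii) follows.

For $y\in\R^r$, the point $H_\gamma y$ is within $\bar\eta(y_{\gamma,1},\ldots,y_{\gamma,m'})+C/t$ of one of the sets (\ref{eqn:image}) with $v\leq m'$.
Applying $H_\gamma^{-1}$ and using $\bar\eta\leq r^{1/2}/2$ proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximin}]
Let $D$ be the output of the algorithm in Section~\ref{sec:alg}.
It is a Latin hypercube design, and
\[
m\asymp t\asymp n^{1/(\ell+1)},\qquad (m-1)N<n\leq mN.
\]
For $r=1$ we have $\rho_\gamma(D)=1/(n-1)=\rho_1^*(n)$ and $\eta_\gamma(D)=\rho_\gamma(D)/2$.
From now on let $r\geq2$, and write $\sigma=\bar\rho(E_\gamma)$.

We first compare $\sigma$ with $\rho_r^*(n)$.
Clearly $\sigma\leq\rho_r^*(m)$.
Shrinking an $m$-point maximin design in $[0,1]^r$ by the factor $1/\{1+\rho_r^*(m)\}$ gives a pattern with $\bar\rho\geq\rho_r^*(m)/\{1+\rho_r^*(m)\}$.
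Hence $\sigma\asymp t^{-1/r}$ and $\sigma\geq(1-Ct^{-1/r})\rho_r^*(m)$.
Now divide $[0,1]^r$ into $N$ cubes of side $N^{-1/r}=t^{-\ell/r}$.
Among any $n$ points, at least $m$ lie in the same cube, so $\rho_r^*(n)\leq N^{-1/r}\rho_r^*(m)$.
Therefore
\begin{equation}\label{eqn:sigma}
N^{-1/r}\sigma\geq(1-Ct^{-1/r})\rho_r^*(n).
\end{equation}

Next we bound the fill distance of the pattern, by a standard exchange argument \citep[see][]{PM}.
As $\sigma<1$, the minimum defining $\sigma$ is attained by pairs $v\neq v'$.
If some point were farther than $\sigma$ from $E_\gamma+\Z^r$, moving $y_{\gamma,m}$ there would either reduce the number of closest pairs or increase $\bar\rho$.
Both are excluded by Step~2, so $\bar\eta(E_\gamma)\leq\sigma$.
Since $y_{\gamma,m}$ is at periodic distance $\sigma$ from another point of the pattern,
$\bar\eta(y_{\gamma,1},\ldots,y_{\gamma,m-1})\leq2\sigma$.

Because $r\geq2$, we have $1/t\leq Ct^{-1/r}\sigma$.
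Corollary~\ref{crl:transfer}(ii) thus gives
\begin{equation}\label{eqn:sepB}
\rho_\gamma(B')\geq(1-Ct^{-1/r})N^{-1/r}\sigma.
\end{equation}
By Corollary~\ref{crl:transfer}(iii) with $m'=m-1$, every point of $\R^r$ is at distance less than
$\epsilon=2(1+Ct^{-1/r})N^{-1/r}\sigma$ from $B'_\gamma+\Z^r$.
We handle the boundary as in \citet{Sakai}.
Any $y\in[0,1]^r$ is within $r^{1/2}\epsilon$ of some $y'\in[\epsilon,1-\epsilon]^r$.
A point of $B'_\gamma+\Z^r$ closer than $\epsilon$ to $y'$ lies in $(0,1)^r$, and so belongs to $B'_\gamma$.
Hence
\begin{equation}\label{eqn:fillB}
\eta_\gamma(B')\leq2(1+r^{1/2})(1+Ct^{-1/r})N^{-1/r}\sigma.
\end{equation}

It remains to account for Step~4.
Let $\phi_j$ be the map applied to coordinate $j$.
By Corollary~\ref{crl:transfer}(i), this coordinate of $B'$ takes values $a/(mN)$, and only values with $a\equiv m-1\pmod m$ can be missing.
The ranks of two values with numerators $a<a'$ thus differ by at least $(1-1/m)(a'-a)-1$ and at most $a'-a$.
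Since $(m-1)N\leq n-1<mN$, any two values $s,s'$ of the coordinate satisfy
\[
\Bigl(1-\frac1m\Bigr)|s-s'|-\frac1{n-1}\leq|\phi_j(s)-\phi_j(s')|\leq\frac m{m-1}|s-s'|.
\]
The lower bound and the triangle inequality give
\[
\rho_\gamma(D)\geq(1-1/m)\rho_\gamma(B')-r^{1/2}/(n-1).
\]
Extend $\phi_j$ linearly between consecutive values and as a constant beyond the extreme ones.
The resulting coordinatewise map takes $[0,1]^r$ onto itself and has Lipschitz constant at most $m/(m-1)$, so
\[
\eta_\gamma(D)\leq\{m/(m-1)\}\eta_\gamma(B').
\]
As $N^{-1/r}\sigma\asymp n^{-1/r}$ and $r\geq2$, the bounds (\ref{eqn:sepB}) and (\ref{eqn:fillB}) hold for $D$ with a larger $C$.
Together with (\ref{eqn:sigma}) and $t^{-1/r}\leq Cn^{-\kappa}$, they prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Take $t$ and $N$ from Step~1, but put $m=\lfloor n/N\rfloor-1$.
Then $m\asymp t$ and $(m+1)N\leq n<(m+2)N$.
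For $\gamma\in\Gamma$, let $E_\gamma$ be an $m$-point minimax design in $[0,1]^r$, so that $\bar\eta(E_\gamma)\leq\eta_r^*(m)$.
By Corollary~\ref{crl:transfer}, every point of $\R^r$ is within $\epsilon_r$ of $B_\gamma+\Z^r$, where
\[
\epsilon_1=\frac1{2mN},\qquad
\epsilon_r=(1+Ct^{-1/r})N^{-1/r}\eta_r^*(m)\quad(r\geq2).
\]

Let $\epsilon=\max_r\epsilon_r=O(n^{-1/p})$ and $\tilde B=(B+\Z^p)\cap[-\epsilon,1+\epsilon]^p$.
By Corollary~\ref{crl:transfer}(i), at most $2p(\epsilon mN+1)$ points of $B$ have a coordinate within $\epsilon$ of $0$ or $1$.
Each of these has at most $2^p$ translates in $\tilde B$, and every other point has one.
Since $N\asymp n^{1-1/(\ell+1)}$ and $\ell+1>p$, for large $n$ we have
\[
\text{card}(\tilde B)\leq mN+O(n^{1-1/p})\leq(m+1)N\leq n.
\]
Form $D$ by moving each point of $\tilde B$ to the nearest point of $[0,1]^p$, and then adding arbitrary points until there are $n$.
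For $y\in[0,1]^r$ there is an $x\in B+\Z^p$ with $\|x_\gamma-y\|\leq\epsilon_r$ whose other coordinates lie in $[0,1)$.
This $x$ belongs to $\tilde B$, and moving it into the cube does not increase $\|x_\gamma-y\|$.
Thus $\eta_\gamma(D)\leq\epsilon_r$.

For $r=1$, we have $\eta_1^*(n)=1/(2n)$, so $\epsilon_1\leq(1+2/m)\eta_1^*(n)$.
For $r\geq2$, write $\eta=\eta_r^*(n)$ and $K=\lceil(1+2/m)N^{1/r}\rceil$.
Then $K^r>n/m$ and $K\eta=O(t^{-1/r})$.
Among the $K^r$ open grid cubes of side $1/K$ in $[0,1]^r$, one contains at most $m$ points of an $n$-point minimax design.
The balls of radius $\eta$ about these points cover the concentric closed cube of side $1/K-3\eta$.
Moving the points into that cube and rescaling shows that $(1/K-3\eta)\eta_r^*(m)\leq\eta$.
Therefore
\[
N^{-1/r}\eta_r^*(m)\leq\frac{KN^{-1/r}}{1-3K\eta}\,\eta\leq(1+Ct^{-1/r})\eta,
\]
and so $\epsilon_r\leq(1+Cn^{-\kappa})\eta_r^*(n)$.
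\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magic}]
We first state the published results that we use.
A real $(p-r)\times r$ matrix $Y$ is badly approximable if
\[
\inf\bigl\{\|a_1\|^{p-r}\|a_1^TY+a_2^T\|^r:\ 0\neq a_1\in\Z^{p-r},\ a_2\in\Z^r\bigr\}>0.
\]
In the hyperplane game with parameter $0<\beta<1/3$, the first player chooses nested closed balls in $\R^\nu$, each with radius at least $\beta$ times the previous one.
After a ball of radius $\varrho$ is chosen, the second player deletes the points within distance $\beta\varrho$ of a hyperplane, and the next ball must avoid them.
A set is hyperplane absolute winning if, for every $\beta$, the second player can force the intersection of the balls to meet it.
\begin{enumerate}
\item[(a)] The badly approximable matrices of any given size form a hyperplane absolute winning set \citep{BFS}.
\item[(b)] Let $S_1,\ldots,S_k\subset\R^\nu$ be hyperplane absolute winning, and let $F_1,\ldots,F_k$ be $C^1$ diffeomorphisms from a nonempty open set $U\subset\R^\nu$ onto open subsets of $\R^\nu$. Then $\bigcap_iF_i^{-1}(S_i)$ has Hausdorff dimension $\nu$ \citep[Proposition~2.3 and Theorem~2.4]{BFKRW}.
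\end{enumerate}
If $S$ is hyperplane absolute winning, so is $S\times\R^{\nu'}$: the second player projects each ball and deletes the preimage of the set that the strategy for $S$ prescribes.

Assume $|\det(G)|=1$, and let $\nu=p(p-1)/2$.
For $1\leq r<p$, split the $p\times r$ matrix formed by the columns $\gamma$ of $GR$ into its first $p-r$ rows $A_1$ and its last $r$ rows $A_2$.
When $A_2$ is invertible, put $Y_\gamma(R)=A_1A_2^{-1}$.
The map from $R$ to the column space of this $p\times r$ matrix is a submersion onto the Grassmannian, since $SO(p)$ acts transitively there and $G$ acts by a diffeomorphism.
The matrix $Y_\gamma$ is the standard coordinate of that column space.
Hence all the $Y_\gamma$ are defined, and are submersions, on a dense open subset of $SO(p)$.

In a small chart $U$ about any point of this subset, each $Y_\gamma$ can be completed by $\nu-r(p-r)$ further coordinates to a diffeomorphism $F_\gamma$.
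By (a), (b) and the remark on products, the rotations in $U$ for which every $Y_\gamma(R)$ is badly approximable have Hausdorff dimension $\nu$.
Fix such an $R$.
It remains to verify the two distance bounds.

For $w=(a_1^T,a_2^T)GR$ we have $w_\gamma=(a_1^TY_\gamma+a_2^T)A_2$, and $\|w\|$ is at least a constant multiple of $\|(a_1^T,a_2^T)\|$.
Thus $\|w_\gamma\|^r\|w\|^{p-r}$ is bounded away from zero on nonzero $w\in L(GR)$.
For $a_1\neq0$ this is bad approximability, and for $a_1=0$ or $r=p$ it is immediate.
By homogeneity, there is a $c_1>0$ such that for all $\gamma$ and $n$,
\begin{equation}\label{eqn:bad}
\|w_\gamma\|^r\|w\|^{p-r}\geq c_1/n\qquad\text{for all nonzero }w\in L_n=n^{-1/p}L(GR).
\end{equation}
Two distinct design points differ by such a $w$ with $\|w\|\leq p^{1/2}$, which proves the bound on $\rho_\gamma$.

For the fill distance we use the classical transference from packing to covering.
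Let $Q$ be the box centred at the origin with half-widths $\alpha$ on $\gamma$ and $\alpha'$ elsewhere, where $\alpha\leq\alpha'$ and $\alpha^r(\alpha')^{p-r}=1/n$.
Let $\lambda_1\leq\cdots\leq\lambda_p$ be the successive minima of $L_n$ with respect to $Q$.
By (\ref{eqn:bad}), $\lambda_1\geq c_2=c_1^{1/p}p^{-1/2}$.
Minkowski's second theorem \citep{Siegel} states that $\lambda_1\cdots\lambda_p\operatorname{vol}(Q)\leq2^p\det(L_n)$.
Both $\operatorname{vol}(Q)$ and $2^p\det(L_n)$ equal $2^p/n$, so $\lambda_p\leq c_2^{1-p}$.
Rounding coefficients with respect to $p$ independent lattice vectors in $\lambda_pQ$ shows that every translate of $c_3Q$ meets every translate of $L_n$, where $c_3=pc_2^{1-p}/2$.

Choose $\alpha'=1/(2c_3)$ and $\alpha=(2c_3)^{(p-r)/r}n^{-1/r}$, so that $\alpha\leq\alpha'$ for large $n$.
The sides of $c_3Q$ then have length $2c_3\alpha\leq1$ on $\gamma$ and length $1$ elsewhere.
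For any $y\in[0,1]^r$, some translate of $c_3Q$ lies in $[0,1]^p$ and has $y$ in its projection.
That translate contains a design point, so $\eta_\gamma\leq2c_3\alpha r^{1/2}$, which is a constant multiple of $n^{-1/r}$.
\end{proof}

\end{document}
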